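# Leftover Money is Enough: A Short Proof that Fisher Equilibria are PPAD-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Teng proved that finding an approximate equilibrium of a Fisher market is PPAD-complete when the utilities are additively separable, piecewise-linear and concave. We give a short proof of their theorem, with all of its restrictions on the utilities. Our market has one good for each vertex of a graph, and each buyer wants at most two goods. It needs neither a price-regulating market nor a reference good, and it is analyzed by one bound on the prices and one count of demand.

With other numbers, the same market shows that the problem is PPAD-complete for every constant clearing error $\epsilon<1/3$. To the best of our knowledge, the previous bound was $1/9$.

## 1 Introduction

### 1.1 Fisher Equilibria: Three Routes to Hardness

In a Fisher market, buyers bring money and spend it on divisible goods. Prices are in equilibrium if every buyer can be given a best affordable bundle so that demand meets supply. For linear utilities, such prices can be found in polynomial time [1]. For additively separable, piecewise-linear and concave (PLC) utilities, finding them is PPAD-complete. The known proofs fall into three groups.

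- Chen and Teng [2] and, independently, Vazirani and Yannakakis [3] built on the price-regulating markets of Chen, Dai, Du and Teng [4]. The proof in [2] perturbs such a market by very poor buyers who enforce the Nash conditions of a sparse game. It tracks errors at several polynomial scales.

- Deligkas, Fearnley, Hollender and Melissourgos [5] gave a simpler reduction, from their problem PURE-CIRCUIT [6], and obtained hardness for every clearing error $\epsilon<1/11$. They use a reference good, logical thresholds that move with its price, auxiliary buyers who top up demand, and long chains of NOT gadgets for each PURIFY gate.

- The same authors [7] later reached $\epsilon<1/9$, with equal budgets, in a reduction designed for the harder setting of approximately optimal bundles.

The last two reductions use capped utilities. These lie outside the class treated in [2], where every slope of a nonzero function is between 1 and 81.

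### 1.2 Our Results

We prove the theorem of [2] exactly as stated there (Theorem 1). The proof gives hardness already for clearing error $1/300$ and two goods per buyer. It occupies Sections 3 and 4, and its only outside ingredient is the hardness of PURE-CIRCUIT, which is also the starting point of [5].

Membership in PPAD is known [3]. Section 5 gives a short proof of it, so that no earlier result on markets is used.

Section 6 is not needed for Theorem 1. It shows that the simplicity does not come from settling for a small constant: if 81 is replaced by a larger constant, the method reaches every $\epsilon<1/3$. We do not address the equal budgets or suboptimal bundles of [7].

### 1.3 Sketch of the Proof

We place a good on each vertex of a weighted directed graph and a buyer on each edge. The buyer on an edge $(u,v)$ of weight $\ell$ has money $2\ell$. She first tries to buy $\ell$ units of good $u$, and then spends what is left on good $v$. So she passes $\ell\cdot\max\{0,2-p_u\}$ to $v$. Good $v$ has one unit more than its outgoing buyers ask for, and one further buyer who spends money 1 on it.

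An edge buyer who runs out of money takes less than $\ell$ units, and this disturbs the price she is meant to read. The observation that keeps the proof short is that *this happens only at prices above 2, and all such prices have the same effect on the rest of the market.* Hence the discounts $d_v=\max\{0,2-p_v\}$ satisfy

$$d_v\approx\max\Big\{0,\ 1-\sum_{e=(u,v)}\ell_e\, d_u\Big\}.$$

This one rule gives a NAND gate with two edges and a PURIFY gate with three.

Several ideas come from earlier work. Buyers who purchase a fixed bundle and pass on the remainder appear in [2]. Our edge buyer is the *inverter* of [5] with the reference good removed. Encoding a node by the price of one good, and the chains used in Section 6, are also from [5]. Purifying a value by reading it at two different cutoffs goes back to [6].

## 2 Preliminaries

### 2.1 Complexity of PURE-CIRCUIT

An instance of PURE-CIRCUIT consists of a set of nodes and a set of gates. Each gate involves three distinct nodes $u,v,w$. A solution gives every node a value in $\{0,1,\bot\}$ subject to the following constraints.

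- **NAND**, with inputs $u,v$ and output $w$. If both inputs are 1, then $w$ is 0. If at least one input is 0, then $w$ is 1.
- **PURIFY**, with input $u$ and outputs $v,w$. At least one output is in $\{0,1\}$. If $u$ is in $\{0,1\}$, then both outputs equal $u$.

We use the following theorem of [6], in the form stated in [7, Section 2]: *PURE-CIRCUIT is PPAD-complete when every node is an output of exactly one gate and an input of exactly one gate.* All our instances are of this kind.

### 2.2 Markets with Additively Separable PLC Utilities

A market has goods $G_j$ with supplies $c_j>0$ and buyers $T_i$ with money $w_i>0$. Buyer $T_i$ values a bundle $\mathbf a$ at $\sum_j r_{i,j}(a_j)$, where each $r_{i,j}$ is a nondecreasing PLC function with $r_{i,j}(0)=0$. All data are rational. As in [2], we write $[\theta]$ for the linear function of slope $\theta$. We write $[\theta_0,\theta_1;\ell]$ for the function with slope $\theta_0$ up to $\ell$ and slope $\theta_1$ afterwards.

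**Definition 1.** A nonzero price vector $\mathbf p\ge \mathbf 0$ is an *$\epsilon$-approximate equilibrium* if every buyer can be given a utility-maximizing bundle of cost at most her money, so that the total demand for each $G_j$ differs from $c_j$ by at most $\epsilon c_j$.

A market is

- *2-linear* if every $r_{i,j}$ has at most two segments;
- *$\alpha$-bounded* if all slopes of every nonzero $r_{i,j}$ lie in $[1,\alpha]$;
- *$t$-sparse* if every buyer has at most $t$ nonzero functions.

It satisfies *Maxfield's condition* if every buyer has a strictly increasing function.

Under this condition and at positive prices, optimal bundles are exactly the greedy ones, by the usual exchange argument. Define the *rate* of a segment of $r_{i,j}$ to be its slope divided by $p_j$. The buyer purchases segments in decreasing order of rate, breaking ties arbitrarily, until her money is gone. In particular, she spends nothing on a good for which her function is zero.

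FISHER is the following problem. Given a 2-linear, 81-bounded, 43-sparse market with $n$ goods that satisfies Maxfield's condition, find an $n^{-21}$-approximate equilibrium.

**Theorem 1 (Main; Chen and Teng [2]).** FISHER *is PPAD-complete.*

## 3 The Market of a Graph

Let $H$ be a directed graph without loops, with positive rational edge weights $\ell_e$. Assume that at every vertex the incoming weights sum to at most 9, and the outgoing weights sum to between 3 and 12. We construct a market $\mathcal M_H$ with one good $G_v$ for each vertex $v$.

Given prices $\mathbf p$, put

$$d_v=\max\{0,\,2-p_v\}\qquad\text{and}\qquad s_v=\sum_{e=(u,v)}\ell_e\,d_u .$$

The market will have the following property.

**Property 1 (Inversion).** *If $\mathbf p$ is a $(1/300)$-approximate equilibrium of $\mathcal M_H$, then for every vertex $v$,*

$$s_v\le 3/8\ \Longrightarrow\ d_v\ge 1/2\qquad\text{and}\qquad s_v\ge 9/8\ \Longrightarrow\ d_v=0 .$$

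**Construction of $\mathcal M_H$.**

1. The supply $c_v$ of $G_v$ is 1 plus the total weight of the edges leaving $v$.
2. For each vertex $v$, buyer $T_v$ has money 1 and the function $[1]$ for $G_v$.
3. For each edge $e=(u,v)$, buyer $T_e$ has money $2\ell_e$, the function $[81,1;\ell_e]$ for $G_u$, and the function $[9]$ for $G_v$.

All other functions are zero. The market is 2-linear, 81-bounded and 2-sparse, and it satisfies Maxfield's condition.

Fix a $(1/300)$-approximate equilibrium $\mathbf p$ and an allocation that witnesses it. Every price $p_v$ is positive, since otherwise $T_v$ has no optimal bundle. Since $4\le c_v\le 13$, the demand for $G_v$ is within $0.05$ of $c_v$.

**Lemma 1.** *For every vertex $v$, we have $0.9<p_v<7$.*

*Proof.* The buyers who want $G_v$ are $T_v$ and those on edges entering or leaving $v$. Together they own at most $1+18+2(c_v-1)=2c_v+17$. They buy at least $(299/300)\,c_v$ units, so

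$$p_v\le \frac{300}{299}\Big(2+\frac{17}{4}\Big)<7 .$$

Now let $G_v$ be a cheapest good, and suppose that $p_v\le 0.9$. For each edge $e$ leaving $v$, the first segment for $G_v$ has strictly the highest rate among the segments of $T_e$, and she can afford all of it. So these buyers take at least $c_v-1$ units. Buyer $T_v$ takes $1/p_v>1.1$ more, and demand exceeds $c_v+0.05$. This is a contradiction. $\square$

*Proof of Property 1.* By Lemma 1, any two prices have ratio less than 9. So for every edge $e=(u,v)$,

$$81/p_u\;>\;9/p_v\;>\;1/p_u .$$

Thus $T_e$ buys $G_u$ until she has $\ell_e$ units or runs out of money, and she spends the remainder, which is $\ell_e d_u$, on $G_v$. She gets at most $\ell_e$ units of $G_u$, and exactly $\ell_e$ if $p_u\le 2$.

Now count the demand for $G_v$. Buyer $T_v$ and the buyers on incoming edges take $(1+s_v)/p_v$ units. The buyers on outgoing edges take at most $c_v-1$ units, and exactly $c_v-1$ if $p_v\le2$. Therefore

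$$\frac{1+s_v}{p_v}\ge 0.95\quad\text{always,}\qquad\text{and}\qquad \frac{1+s_v}{p_v}\le 1.05\quad\text{if } p_v\le 2 .$$

If $s_v\le 3/8$, the first inequality gives $p_v\le 1.375/0.95<3/2$. If $s_v\ge 9/8$, then $p_v>2$, because otherwise the second inequality gives $2.125\le 2.1$. $\square$

## 4 Reduction from PURE-CIRCUIT to FISHER

### 4.1 Setting up the Graph

Given an instance of PURE-CIRCUIT, we take its nodes as vertices of $H$ and add the following.

- For a NAND gate with inputs $u,v$ and output $w$, add edges $(u,w)$ and $(v,w)$ of weight 3.
- For a PURIFY gate with input $u$ and outputs $v,w$, add a new vertex $z$, edges $(u,z)$ and $(z,v)$ of weight 3, and an edge $(z,w)$ of weight 9.

Every vertex has incoming weight at most 9 and outgoing weight 3 or 12, so Section 3 applies. Given prices for $\mathcal M_H$, assign to a vertex $v$ the value

$$1\ \text{ if } d_v=0,\qquad 0\ \text{ if } d_v\ge 1/2,\qquad \bot\ \text{ otherwise.}$$

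The market and the assignment are both computable in polynomial time.

**Theorem 2.** *If $\mathbf p$ is a $(1/300)$-approximate equilibrium of $\mathcal M_H$, then this assignment satisfies every gate.*

### 4.2 Correctness of the Reduction

*Proof of Theorem 2.* If all in-neighbors of a vertex $y$ have value 1, then $s_y=0$, so $y$ has value 0 by Property 1. If some in-neighbor has value 0, then $s_y\ge 3/2$, so $y$ has value 1. These are the constraints of a NAND gate.

Consider a PURIFY gate. The same two statements show that a value in $\{0,1\}$ at $u$ is negated at $z$, and negated again at both $v$ and $w$. Moreover, whatever the value of $u$, one of two cases holds.

- If $d_z\le 1/8$, then $s_v=3d_z\le 3/8$, and $v$ has value 0.
- If $d_z\ge 1/8$, then $s_w=9d_z\ge 9/8$, and $w$ has value 1. $\square$

The market $\mathcal M_H$ is an instance of FISHER with $n\ge3$ goods, and $n^{-21}<1/300$. So FISHER is PPAD-hard.

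## 5 Membership in PPAD

We use the theorem Linear-FIXP = PPAD of Etessami and Yannakakis [8], in the following form. *Suppose a map from a rational box to itself is given by a circuit built from rational constants, $+$, $-$, $\max$, $\min$ and multiplication by rational constants. Then finding an exact rational fixed point is in PPAD.*

This route to membership is developed in general in [9]. The variables below follow the complementarity formulation of [10].

**Lemma 2.** *Finding an exact equilibrium of an $\alpha$-bounded market that satisfies Maxfield's condition is in PPAD.*

*Proof.* A good that nobody wants can be priced at 0 and handed to any buyer, so we discard such goods. Every buyer and every remaining good then has a segment of infinite length and slope at least 1.

Let $\Lambda=1+\sum_i w_i/\min_j c_j$. For each buyer $T_i$, take a variable $\lambda_i\in[0,\Lambda]$. For each segment $\sigma$ of a nonzero $r_{i,j}$, with slope $\theta_\sigma$ and length $\ell_\sigma$, take a variable $q_\sigma\in[0,2w_i]$ for the money spent on it. Let $Q_i$ be the sum of the $q_\sigma$ of buyer $T_i$. Let $p_j$ be the sum of the $q_\sigma$ of good $G_j$, divided by $c_j$. Consider the map

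$$q_\sigma\mapsto\max\{0,\ \min\{q_\sigma+\theta_\sigma\lambda_i-p_j,\ \ell_\sigma p_j,\ 2w_i\}\},$$

$$\lambda_i\mapsto\max\{0,\ \min\{\lambda_i+w_i-Q_i,\ \Lambda\}\},$$

where the term $\ell_\sigma p_j$ is omitted whenever $\ell_\sigma=\infty$. At a fixed point:

- (a) $\theta_\sigma\lambda_i<p_j$ implies $q_\sigma=0$, and $\theta_\sigma\lambda_i>p_j$ implies $q_\sigma=\min\{\ell_\sigma p_j,2w_i\}$;
- (b) $Q_i>w_i$ implies $\lambda_i=0$, and $Q_i<w_i$ implies $\lambda_i=\Lambda$.

Suppose $\lambda_i=0$. Then $Q_i=0$ by (a), because $q_\sigma>0$ forces $p_j>0$. This contradicts (b). So every $\lambda_i$ is positive, and $Q_i\le w_i$ by (b). It follows that all $q_\sigma<2w_i$ and all $p_j<\Lambda$.

By (a), every infinite segment now satisfies $0<\lambda_i\le\theta_\sigma\lambda_i\le p_j<\Lambda$. Hence all prices are positive, and $Q_i=w_i$ by (b).

Give $T_i$ the amount $q_\sigma/p_j\le\ell_\sigma$ on each of her segments. She spends all her money. By (a), her segments of rate above $1/\lambda_i$ are full and those of rate below $1/\lambda_i$ are empty, so her bundle is optimal. Every good clears by the definition of $p_j$. $\square$

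Theorem 1 follows from Theorem 2 and Lemma 2.

## 6 A Larger Constant

**Theorem 3.** *For every constant $0\le\epsilon<1/3$ there is a constant $\alpha$ for which the following problem is PPAD-complete: find an $\epsilon$-approximate equilibrium of a 2-linear, 2-sparse, $\alpha$-bounded market that satisfies Maxfield's condition.*

*Proof.* Membership is Lemma 2. For hardness we may assume that $\epsilon$ is positive and rational. Since $2\epsilon<1-\epsilon$, there are rationals $0<\ell<1-\epsilon$ and $\gamma>1$ such that $g=1+\epsilon-\ell$ satisfies $g\gamma<\ell$. Put

$$\tau_i=\gamma^{i-1}/8\qquad\text{and}\qquad \delta=(\ell-g\gamma)/(8\ell)<1/8 .$$

Then $\ell(\tau_i-\delta)\ge g\tau_{i+1}$ for all $i\ge1$. Fix an odd $k$ with $g\tau_k\ge2$.

**The graph.** Each edge $e$ now has a threshold $t_e$ as well as a weight $\ell_e$. A *$t$-wire* is a path with new interior vertices. Its first edge has weight $\ell/2$ and threshold $t$. For $i\ge1$, its $(i+1)$st edge has weight $\ell$ and threshold $\tau_i$.

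For a NAND gate, join each input to the output by a 1-wire with $k$ edges. For a PURIFY gate, join $u$ to $v$ by a 1-wire and $u$ to $w$ by a $\frac12$-wire, each with $k+1$ edges. Every vertex has outgoing weight at most $\ell$.

**The market.** Each good has supply 1. Buyer $T_v$ has money $\beta=\delta(1-\epsilon-\ell)$ and the function $[1]$ for $G_v$. For $e=(u,v)$, buyer $T_e$ has money $\ell_et_e$, the function $[S^2,1;\ell_e]$ for $G_u$, and the function $[S]$ for $G_v$.

In an $\epsilon$-approximate equilibrium, every price is at least $\beta/(1+\epsilon)$. It is also at most the money of the interested buyers divided by $1-\epsilon$, which is bounded by a constant independent of $S$. Choose an integer $S$ larger than the ratio of these two bounds, and let $\alpha=S^2$.

As in Section 3, $T_e$ then takes at most $\ell_e$ units of $G_u$, and exactly $\ell_e$ if $p_u\le t_e$. She passes $\ell_e\max\{0,t_e-p_u\}$ to $G_v$.

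**The wires.** Call the $i$th edge of a wire *off* if it passes nothing, and *on* if it passes at least $g\tau_i$.

1. If all edges entering $v$ are off, then $T_v$ must take at least $1-\epsilon-\ell$ units, so $p_v\le\delta$.
2. If edge $i$ is off, then edge $i+1$ is on, by item 1 and $\ell(\tau_i-\delta)\ge g\tau_{i+1}$.
3. If edge $i$ is on, then edge $i+1$ is off. Otherwise the good between them costs less than $\tau_i$, and its demand exceeds $g+\ell=1+\epsilon$.
4. If the last edge of a wire is on, then its head has price at least $2/(1+\epsilon)>1$.
5. The first edge of a $t$-wire is off if its tail has price at least $t$. It is on if that price is at most $t-1/4$, since $\ell/8>g\tau_1$.

**The gates.** Assign to a node the value 1 if its price is at least 1, the value 0 if its price is at most $1/4$, and $\bot$ otherwise. An input of value 1 turns off the first edges of its wires, and an input of value 0 turns them on. The states then alternate along each wire.

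Since $k$ is odd, items 1 and 4 show that NAND gates are satisfied, and that PURIFY gates copy an input in $\{0,1\}$ to both outputs. Finally, in a PURIFY gate, $p_u\le3/4$ gives $v$ the value 0, and $p_u\ge1/2$ gives $w$ the value 1. One of these always holds. $\square$
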